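\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A short proof of the Frankl--Kupavskii conjecture on edge-union condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s\geq 2$ and $n\geq 2s+2$. Frankl and Kupavskii conjectured, and Lu and Zhang proved, that an $n$-vertex $3$-graph in which no $s$ edges cover more than $2s+1$ vertices has at most
\[
\max\left\{\binom{n-1}{2},\ \binom{s+1}{2}(n-s-1)+\binom{s+1}{3},\ \binom{2s+1}{3}\right\}
\]
edges. We give a short self-contained proof, based on shifting and one pairing of triples. The same argument works for all $n$ and $s$, and it never compares the three quantities above.
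\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and write $\binom{X}{k}$ for the collection of $k$-element subsets of a set $X$. A \emph{$k$-graph} on $[n]$ is a family $\F\subseteq\binom{[n]}{k}$, and its members are its \emph{edges}. The notation $(a,b,c)$ stands for the triple $\{a,b,c\}$ and always implies $a<b<c$.

Following \cite{FK21}, we call $\F$ a \emph{$U(s,q)$} family if
\[
|e_1\cup\cdots\cup e_s|\leq q\qquad\mbox{whenever } e_1,\ldots,e_s\in\F.
\]
The $e_i$ may be repeated, which makes no difference once $|\F|\geq s$. There are three natural $U(s,2s+1)$ families of triples in $[n]$:
\begin{align*}
\F_1&=\{(a,b,c)\ |\ a=1\}, & |\F_1|&=\binom{n-1}{2},\\
\F_2&=\{(a,b,c)\ |\ b\leq s+1\}, & |\F_2|&=\binom{s+1}{2}(n-s-1)+\binom{s+1}{3},\\
\F_3&=\{(a,b,c)\ |\ c\leq 2s+1\}, & |\F_3|&=\binom{2s+1}{3}.
\end{align*}

\begin{conjecture}[Frankl and Kupavskii, \cite{FK21}]\label{conj}
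One of $\F_1,\F_2,\F_3$ has the largest size among all $U(s,2s+1)$ $3$-graphs on $[n]$.
\end{conjecture}

Lu and Zhang settled the conjecture. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Lu and Zhang, \cite{LZ}]\label{main}
For all integers $s\geq 2$ and $n\geq 2s+2$, every $U(s,2s+1)$ family $\F\subseteq\binom{[n]}{3}$ satisfies $|\F|\leq\max\{|\F_1|,|\F_2|,|\F_3|\}$.
\end{theorem}

The union condition links two classical problems. A $k$-graph is $U(2,2k-t)$ exactly when it is $t$-intersecting. The study of such families began with Erd\H{o}s, Ko and Rado \cite{EKR}, and their maximum size was determined by Ahlswede and Khachatrian \cite{AK}. A $k$-graph is $U(s,sk-1)$ exactly when it has no $s$ pairwise disjoint edges. This is the setting of the matching conjecture of Erd\H{o}s \cite{EMC}, which Frankl \cite{Fr17} proved for $k=3$. Frankl and Kupavskii \cite{FK21} verified Conjecture \ref{conj} for $s=3$, for $n\leq 3s$ with $s\geq 10$, for $5(s+1)\leq n\leq (s+1)^2/3$, and for $n\geq 2s^2+4s+2$. The only complete proof we know of is that of \cite{LZ}. It distinguishes three ranges for the matching number of the shadow of $\F$ and splits one of them into four further cases. These are handled by estimates of cubic polynomials, with separate counts for $s=3$, and the Erd\H{o}s--Ko--Rado theorem is used for $s=2$.

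Our main step is Lemma \ref{pair}, which pairs triples of $\F_2\setminus\F_3$ with triples of $\F_3\setminus\F_2$ so that a shifted $U(s,2s+1)$ family contains at most one triple from each pair. If such a family lies in $\F_2\cup\F_3$, it follows that its size is at most a weighted average of $|\F_2|$ and $|\F_3|$. If it does not, then it lies in $\F_1$ or a direct count applies. The remaining ingredients are borrowed, and we prove them for completeness. Shifting is from \cite{EKR} (see also \cite{Fr87}). Nested pairs $\{i,2s+3-i\}$ go back to Akiyama and Frankl \cite{AF85} and are used in both \cite{FK21} and \cite{LZ}. The two excluded triples in Lemma \ref{outside} were observed in \cite[Section 2.3]{FK21}, and averaging over forbidden configurations is in the spirit of Katona \cite{Ka72}.

Section 2 contains the shifting lemma and the pairing lemma. Theorem \ref{main} is deduced in Section 3.

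\section{Two Technical Lemmas}

Throughout, $s\geq 2$ and $n\geq 2s+2$. Write $(a,b,c)\prec(a_1,b_1,c_1)$ if $a\leq a_1$, $b\leq b_1$ and $c\leq c_1$. A $3$-graph is \emph{stable} (or \emph{shifted}) if, together with any edge $e$, it contains every triple $f\prec e$. The first lemma is standard.

\begin{lemma}\label{shift}
For every $U(s,q)$ $3$-graph on $[n]$ there is a stable $U(s,q)$ $3$-graph on $[n]$ with the same number of edges.
\end{lemma}

\pf Let $\F$ be $U(s,q)$ and fix $i<j$. For an edge $e$ with $j\in e$ and $i\notin e$, put $e^*=(e\setminus\{j\})\cup\{i\}$. Move every such $e$ to $e^*$, unless $e^*$ is already in $\F$. This gives a family $\F'$ of the same size.

Let $f_1,\ldots,f_s\in\F'$ come from $e_1,\ldots,e_s\in\F$, and let $W'$ and $W$ be the respective unions. They agree outside $\{i,j\}$, and $|W'|\leq|W|\leq q$ unless $i,j\in W'$ and $i\notin W$. In that case, some $e_a$ containing $j$ was moved and some $e_b$ containing $j$ was not. Then $e_b^*\in\F$, and using $e_b^*$ in place of $e_b$ gives $s$ edges of $\F$ with union $W'$. So $\F'$ is $U(s,q)$.

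If $\F'\neq\F$, then the sum $\sum_{e\in\F}\sum_{v\in e}v$ has decreased. Repeating the operation, we thus reach a family that is unchanged for all $i<j$. Such a family is stable, since we can pass from an edge $e$ to any $f\prec e$ by lowering the first, second and third vertices in turn. \qed

\medskip
Let $X=[s+1]$ and $Y=\{s+2,\ldots,2s+1\}$, and define
\[
\mathcal{P}=\left\{\{a,b,2s+2\}\ \Big|\ \{a,b\}\in\binom{X}{2}\right\},\quad
\mathcal{Q}=\left\{\{x,y,z\}\ \Big|\ x\in X,\ \{y,z\}\in\binom{Y}{2}\right\}.
\]

\begin{lemma}\label{pair}
Every stable $U(s,2s+1)$ $3$-graph $\F$ on $[n]$ satisfies
\[
\frac{|\F\cap\mathcal{P}|}{|\mathcal{P}|}+\frac{|\F\cap\mathcal{Q}|}{|\mathcal{Q}|}\leq 1.
\]
\end{lemma}

\pf Put $w'=2s+3-w$, so that $w\mapsto w'$ is a decreasing bijection from $X\setminus\{1\}$ to $Y$. Choose a vertex $x\in X$ and a pair $\{u,v\}\subseteq X\setminus\{1\}$ independently and uniformly at random. Let
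\[
f=\{x,u',v'\},\qquad
e=\begin{cases}
\{u,v,2s+2\} & \mbox{if } x\notin\{u,v\},\\
(\{u,v\}\setminus\{x\})\cup\{1,2s+2\} & \mbox{if } x\in\{u,v\}.
\end{cases}
\]
Clearly $f$ is uniform on $\mathcal{Q}$. Given $x$, the pair $e\cap X$ is uniform on $\binom{X\setminus\{x\}}{2}$, so $e$ is uniform on $\mathcal{P}$. The two fractions in the lemma are therefore the probabilities of $e\in\F$ and of $f\in\F$, and it suffices to prove the following.

\medskip
\textbf{Claim.} The triples $e$ and $f$ are never both in $\F$.

Suppose they are. Name $u$ and $v$ so that $v\neq x$; then $v\in e$. Let $w\in X\setminus\{1\}$.
\begin{itemize}
\item If $w\leq v$, then $(1,w,w')\prec e$, because the middle vertex of $e$ is at least $v$ and its largest vertex is $2s+2$.
\item If $w>v$, then $(1,w,w')\prec f$, because the middle vertex of $f$ lies in $Y$ and its largest vertex is at least $v'>w'$.
\end{itemize}
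Either way, $(1,w,w')\in\F$. Now take $e$, $f$ and the $s-2$ edges $(1,w,w')$ with $w\in X\setminus\{1,u,v\}$. Since $e\cup f$ contains $u,v,u',v'$ and $2s+2$, these $s$ edges cover $\{2,\ldots,2s+2\}$. They also cover the vertex $1$, which lies in $f$ if $x=1$, in $e$ if $x\in\{u,v\}$, and in $(1,x,x')$ otherwise. This contradicts $U(s,2s+1)$. \qed

\section{Proof of Theorem \ref{main}}

By Lemma \ref{shift}, only stable families need to be considered, and there is nothing to prove if $\F\subseteq\F_1$. So the theorem follows from Lemmas \ref{inside} and \ref{outside}.

\begin{lemma}\label{inside}
If $\F$ is a stable $U(s,2s+1)$ $3$-graph on $[n]$ contained in $\F_2\cup\F_3$, then $|\F|\leq\max\{|\F_2|,|\F_3|\}$.
\end{lemma}

\pf Let $\alpha=|\F\cap\mathcal{P}|/|\mathcal{P}|$ and $\beta=|\F\cap\mathcal{Q}|/|\mathcal{Q}|$.

The family $\F_2\setminus\F_3$ consists of the triples $(a,b,c)$ with $a,b\in X$ and $c\geq 2s+2$. If such a triple is in $\F$, then so is $(a,b,2s+2)$. Hence
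\begin{equation}\label{alpha}
|\F\cap(\F_2\setminus\F_3)|\leq\alpha\,|\F_2\setminus\F_3|.
\end{equation}

The family $\F_3\setminus\F_2$ is the disjoint union of $\mathcal{Q}$ and $\binom{Y}{3}$. Replacing one vertex of an edge in $\F\cap\binom{Y}{3}$ by a vertex of $X$ gives an edge in $\F\cap\mathcal{Q}$, by stability. Each edge in $\F\cap\binom{Y}{3}$ gives $3(s+1)$ edges in this way, and each member of $\mathcal{Q}$ arises at most $s-2$ times. Thus
\[
\left|\F\cap\binom{Y}{3}\right|\leq\frac{s-2}{3(s+1)}\cdot\beta(s+1)\binom{s}{2}=\beta\binom{s}{3},
\]
and so
\begin{equation}\label{beta}
|\F\cap(\F_3\setminus\F_2)|\leq\beta\,|\F_3\setminus\F_2|.
\end{equation}

Lemma \ref{pair} gives $\beta\leq 1-\alpha$. By (\ref{alpha}) and (\ref{beta}),
\begin{align*}
|\F|&\leq|\F_2\cap\F_3|+\alpha\,|\F_2\setminus\F_3|+(1-\alpha)\,|\F_3\setminus\F_2|\\
&=\alpha\,|\F_2|+(1-\alpha)\,|\F_3|,
\end{align*}
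which is at most $\max\{|\F_2|,|\F_3|\}$. \qed

\begin{lemma}\label{outside}
If $\F$ is a stable $U(s,2s+1)$ $3$-graph on $[n]$ contained in neither $\F_1$ nor $\F_2\cup\F_3$, then $|\F|\leq|\F_2|$.
\end{lemma}

\pf By stability, an edge outside $\F_1$ forces $(2,3,4)\in\F$, and an edge outside $\F_2\cup\F_3$ forces $(1,s+2,2s+2)\in\F$. Each of the following two lists consists of $s$ triples with union $[2s+2]$, so neither is contained in $\F$:
\begin{align*}
&(2,3,s+3)\quad\mbox{and}\quad(1,j,j+s)\ \mbox{ for } 4\leq j\leq s+2;\\
&(2,3,4)\quad\mbox{and}\quad(1,j,j+s-1)\ \mbox{ for } 5\leq j\leq s+3.
\end{align*}
In the first list, $(1,j,j+s)\prec(1,s+2,2s+2)$, so $(2,3,s+3)\notin\F$. In the second, $(1,j,j+s-1)\prec(1,s+3,2s+2)$, so $(1,s+3,2s+2)\notin\F$. Therefore every edge $(a,b,c)\in\F$ has two properties:
\begin{itemize}
\item[(i)] if $c\geq s+3$, then $a=1$;
\item[(ii)] if $c\geq 2s+2$, then $b\leq s+2$.
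\end{itemize}

An edge $(a,b,c)\in\F\setminus\F_2$ has $b\geq s+2$, so $a=1$ by (i). By (ii), either $b,c\in Y$, or $b=s+2$ and $c\geq 2s+2$. Hence
\[
|\F\setminus\F_2|\leq\binom{s}{2}+(n-2s-1).
\]
On the other hand, (i) shows that every triple with $2\leq a<b\leq s+1$ and $c\geq s+3$ lies in $\F_2\setminus\F$. Since $s\geq 2$,
\[
|\F_2\setminus\F|\geq\binom{s}{2}(n-s-2)\geq\binom{s}{2}+(n-s-3)\geq|\F\setminus\F_2|.
\]
Thus $|\F|\leq|\F_2|$, and Theorem \ref{main} is proved. \qed

\end{document}
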